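\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\vertiii}[1]{\lvert\!\lvert\!\lvert#1\rvert\!\rvert\!\rvert}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Best weakly compact approximation]{Best weakly compact approximation of operators on noncommutative $L_1$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
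Acuaviva and Nasseri proved that an operator between $AL$-spaces has a nearest weakly compact operator, and gave a formula for the distance. We extend both statements to operators from an $AL$-space into the predual of an arbitrary von Neumann algebra. We also find the optimal bound for the norm of a best approximant; existence and this bound hold for preduals of all $JBW^*$-triples. We then settle the case of operators $N_*\to M_*$ between two von Neumann preduals. Best approximants always exist if and only if $M$ is finite-dimensional or $N$ is abelian up to a finite-dimensional summand. The distance formula holds, exactly or up to a constant, if and only if $M$ is atomic or $N$ is subhomogeneous.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

By a \emph{noncommutative $L_1$-space} we mean the predual $M_*$ of a von Neumann algebra $M$. The abelian algebras give exactly the complex $AL$-spaces, that is, the spaces $L_1(\mu)$. Other examples are the trace class $S_1$ and the dual of any $C^*$-algebra. A larger class is formed by the preduals of $JBW^*$-triples, a $JBW^*$-triple being a dual complex Banach space whose open unit ball is a symmetric domain.

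Weakly compact subsets of $M_*$ were characterized by Akemann \cite{Ak}. The quantitative theory for sets was developed for $L_1(\mu)$ by Ka\v{c}ena, Kalenda and Spurn\'y \cite{KKS}, and for preduals of $JBW^*$-triples by Hamhalter, Kalenda, Peralta and Pfitzner \cite{HKPP}. Our subject is the corresponding theory for operators.

For an operator $T\colon X\to F$, the \emph{weak essential norm} $\norm{T}_w$ is the distance from $T$ to the space $\mathscr{W}(X,F)$ of weakly compact operators. The set of \emph{best approximants} of $T$ is
\[
\cP(T)=\{W\in\mathscr{W}(X,F):\norm{T-W}=\norm{T}_w\}.
\]
The \emph{De Blasi measure} of a bounded set $A\subseteq F$ is
\[
\omega(A)=\inf\{s>0: A\subseteq D+sB_F\text{ for some weakly compact }D\subseteq F\},
\]
and $\omega(T)=\omega(TB_X)$. We write $T^{co}\colon X^{**}/X\to F^{**}/F$ for the operator induced by $T^{**}$. One always has $\norm{T^{co}}\le\omega(T)\le\norm{T}_w$.

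Extending a theorem of Weis \cite{We}, Acuaviva and Nasseri \cite[Theorem 1.1]{AN} showed that every operator $T\colon L_1(\mu)\to L_1(Y,\nu)$ has a best approximant, and that
\begin{equation}\label{eq:AN}
\norm{T}_w=\inf_{\nu(\Theta)<\infty}\ \limsup_{\nu(B)\to0,\ B\subseteq\Theta}\norm{\chi_{Y\setminus\Theta}T+\chi_BT},
\end{equation}
where $\chi_B$ is multiplication by the indicator of $B$. In a von Neumann algebra $M$ the role of $\chi_B$ is taken by the compression $C_q\colon M_*\to M_*$, $(C_q\psi)(x)=\psi(qxq)$, where $q\in M$ is a projection. For $T\colon X\to M_*$ we accordingly put
\[
\alpha(T)=\inf_{\varphi\in M_*^+}\ \inf_{\delta>0}\ \sup\{\norm{C_qT}: q\in M\text{ a projection},\ \varphi(q)<\delta\}.
\]
For $M=L_\infty(\nu)$ this is the right-hand side of \eqref{eq:AN}; see Remark \ref{rem:comm}. Our first theorem removes commutativity from the range and adds a sharp estimate.

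\begin{theorem}\label{th:main}
Let $E$ be an $AL$-space, $F$ the predual of a $JBW^*$-triple, and $T\colon E\to F$ an operator. Then $T$ has a best approximant, $\norm{T}_w=\omega(T)=\norm{T^{co}}$, and
\begin{equation}\label{eq:main}
\inf_{W\in\cP(T)}\norm{W}\le\sqrt{(\norm{T}-\norm{T}_w)(\norm{T}+3\norm{T}_w)}.
\end{equation}
If $F=M_*$ for a von Neumann algebra $M$, then the following also hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\norm{T}_w=\alpha(T)$.
\item If $M$ is finite, the infimum in \eqref{eq:main} equals $\norm{T}-\norm{T}_w$.
\item If $M$ is not finite and $\dim E=\infty$, then for all $0\le r\le R$ there is an operator $T\colon E\to M_*$ with $\norm{T}=R$ and $\norm{T}_w=r$ for which \eqref{eq:main} is an equality.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:selection}
Let $E$ and $F$ be as in Theorem \ref{th:main}. There is a norm continuous map $T\mapsto W(T)\in\cP(T)$ on $\mathscr{B}(E,F)$. Moreover, for every bounded $A\subseteq F$ there is a weakly compact $D\subseteq F$ with $A\subseteq D+\omega(A)B_F$.
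\end{corollary}

\begin{rem}
The spaces $F$ in Theorem \ref{th:main} are $L$-embedded, that is, $L$-summands in their biduals. This property does not suffice for the existence of best approximants, even for subspaces of $L_1[0,1]$; see Example \ref{ex:Lemb}.
\end{rem}

The equality $\omega(T)=\norm{T^{co}}$ in Theorem \ref{th:main} is taken from \cite{HKPP}, and $\norm{T}_w=\omega(T)$ comes from a standard lifting argument. The main new points are that the distance is attained and the optimal bound. Part (ii) is a form of Yost's $1\frac12$-ball property \cite{Yo}. Other continuations of \cite{AN} go in different directions. Nasseri \cite{Na} estimates the weak essential norm on the Rademacher quotient of $L_1$, and Caro-Montoya, Casta\~no-Mar\'in and N\'u\~nez-Alarc\'on \cite{CCN} compare $\norm{T}_w$ with $\norm{T^*}_w$ on $C(K)$-spaces.

One would like to remove commutativity from the domain as well. The next two theorems say exactly when this can be done, and the answers for the two halves of \cite[Theorem 1.1]{AN} are different. A von Neumann algebra is \emph{atomic} if it has the form $\prod_i\mathscr{B}(H_i)$. It is \emph{subhomogeneous} if it is a finite direct sum of algebras $\mathbb{M}_k(L_\infty(\mu_k))$, where $\mathbb{M}_k$ denotes the $k\times k$ matrices.

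\begin{theorem}\label{th:prox}
Let $N$ and $M$ be von Neumann algebras. Every operator $N_*\to M_*$ has a best approximant if and only if $M$ is finite-dimensional or $N$ is the direct sum of an abelian algebra and a finite-dimensional algebra (either of which may be zero).
\end{theorem}

\begin{theorem}\label{th:formula}
For von Neumann algebras $N$ and $M$ the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\norm{T}_w=\alpha(T)=\omega(T)=\norm{T^{co}}$ for every $T\colon N_*\to M_*$.
\item There is $C>0$ such that $\norm{T}_w\le C\omega(T)$ for every $T\colon N_*\to M_*$.
\item $M$ is atomic or $N$ is subhomogeneous.
\end{enumerate}
\end{theorem}

Thus on $S_1$ the formula holds although some operator has no best approximant, and on the predual of a factor of type II or III both statements fail. Astala and Tylli \cite{AT} showed that $\norm{\cdot}_w$ and $\omega$ are inequivalent for operators into $L_1[0,1]$ from a specially constructed space. Theorem \ref{th:formula} shows that the trace class is such a domain.

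Passing to adjoints, we obtain a noncommutative version of \cite[Corollary 1.2]{AN}.

\begin{corollary}\label{cor:dual}
Let $A$ be an infinite-dimensional $C^*$-algebra. If $L$ is an extremally disconnected compact Hausdorff space, every operator $A\to C(L)$ has a best approximant. If $N$ is a von Neumann algebra, every operator $A\to N$ has a best approximant if and only if $N$ is the direct sum of an abelian algebra and a finite-dimensional algebra.
\end{corollary}

An algebra norm has \emph{Bonsall's minimality property} if it dominates no other algebra norm. By \cite{AN}, the weak essential norm has this property on the weak Calkin algebra of an $AL$-space. We determine the noncommutative $L_1$-spaces for which this remains true.

\begin{corollary}\label{cor:Calkin}
If $M$ is an atomic or subhomogeneous von Neumann algebra, then $\norm{\cdot}_w$ has Bonsall's minimality property on $\mathscr{B}(M_*)/\mathscr{W}(M_*)$. For every other von Neumann algebra, $T\mapsto\norm{T^{co}}$ is a smaller algebra norm on this quotient which is not equivalent to $\norm{\cdot}_w$.
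\end{corollary}

\section{Organization and notation}

Scalars are complex unless we say otherwise, and operators are bounded and linear. We write $\mathscr{B}(X,F)$ for the space of operators from $X$ to $F$, and $B_X$ for the closed unit ball of $X$. The space $S_1^k$ is $\mathbb{M}_k$ with the trace norm, and $S_1^\infty=S_1$. These are paired with their duals by the trace. The symbol $\xi\eta^*$ denotes the operator $\langle\,\cdot\,,\eta\rangle\xi$. Throughout,
\[
\rho(R,r)=\sqrt{(R-r)(R+3r)}\quad(0\le r\le R),\qquad\gamma(t)=\rho(1,t)\quad(0\le t\le1).
\]
The function $\rho$ is positively homogeneous and increasing in $R$, and $\gamma$ is concave.

Section \ref{sec:prelim} collects background on weak compactness, Jordan algebras and complemented subspaces. Theorem \ref{th:main} and Corollary \ref{cor:selection} are proved in Section \ref{sec:main}. Section \ref{sec:domains} treats noncommutative domains and proves Theorems \ref{th:prox} and \ref{th:formula} and Corollary \ref{cor:dual}. Corollary \ref{cor:Calkin} is proved in Section \ref{sec:Calkin}.

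\section{Preliminaries}\label{sec:prelim}

\subsection{Weak compactness and the Mackey topology}

For a Banach space $F$, let $\cD(F)$ be the family of its nonempty absolutely convex weakly compact subsets, directed by inclusion. By Krein's theorem, these sets suffice in the definition of $\omega$. The seminorms
\[
p_D(x)=\sup_{\psi\in D}|\psi(x)|\qquad(x\in F^*,\ D\in\cD(F))
\]
define the \emph{Mackey topology} of $F^*$.

\begin{lemma}\label{lem:Mackey}
Let $F$ be a Banach space.
\begin{enumerate}[label=\textup{(\alph*)}]
\item A net $(z_D)_{D\in\cD(F)}$ in $F^*$ with $\sup_Dp_D(z_D)<\infty$ is Mackey null.
\item For $D\in\cD(F)$, $t>0$ and $x\in F^*$,
\[
p_{D\cap tB_F}(x)=\inf\{t\norm{y}+p_D(z):x=y+z\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $D\supseteq nD_0$, then $p_{D_0}(z_D)\le p_D(z_D)/n$.

(b) The right-hand side is a seminorm $p(x)$, and clearly $p\ge p_{D\cap tB_F}$. The Hahn--Banach theorem gives a linear functional $\psi$ on $F^*$ with $|\psi|\le p$ and $\psi(x)=p(x)$. Then $\psi\in tB_{F^{**}}$ and $|\psi|\le p_D$. As $D$ is weak$^*$ closed in $F^{**}$, the bipolar theorem gives $\psi\in D\cap tB_F$.
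\end{proof}

We use the following theorem of Akemann \cite{Ak}; see also \cite[Theorem III.5.4]{Ta}.

\begin{theorem}[Akemann]\label{th:Ak}
Let $M$ be a von Neumann algebra and $D\in\cD(M_*)$. For every $\varepsilon>0$ there are $\varphi\in M_*^+$ and $\delta>0$ such that $p_D(x)\le\varepsilon$ whenever $x\in B_M$ and $\varphi(x^*x+xx^*)<\delta$.
\end{theorem}

By \cite[Theorem 4.1]{HKPP}, if $A$ is a bounded subset of the predual $F$ of a $JBW^*$-triple, then $\omega(A)$ is the supremum of the distances to $F$ of the points in the weak$^*$ closure of $A$ in $F^{**}$. The weak$^*$ closure of $TB_X$ is $T^{**}B_{X^{**}}$, so for such $F$ and any Banach space $X$,
\begin{equation}\label{eq:HKPP}
\omega(T)=\norm{T^{co}}\qquad(T\in\mathscr{B}(X,F)).
\end{equation}

\subsection{Jordan algebras}

We refer to \cite{CR,HOS} for $JB^*$-algebras and for $JBW^*$-algebras, which are the $JB^*$-algebras having a predual. We write $U_ax=2a\circ(a\circ x)-a^2\circ x$. A $C^*$-algebra is a $JB^*$-algebra under $a\circ x=(ax+xa)/2$, and then $U_ax=axa$. A reader interested only in von Neumann algebras may keep to this case.

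For a projection $q$, the map $U_q$ is a contractive projection onto a $JB^*$-subalgebra with unit $q$. We set $C_qf=fU_q$ for a functional $f$, in agreement with the earlier notation. We need the following known facts, in which $\cA$ is a unital $JB^*$-algebra.

\begin{enumerate}[label=(J\arabic*)]
\item\label{J1} The closed subalgebra generated by $1$ and two self-adjoint elements of $\cA$ is isometrically $*$-isomorphic to a unital Jordan $*$-subalgebra of some $\mathscr{B}(H)$ \cite[Corollary 2.2]{Wr}.
\item\label{J2} $B_{\cA}$ is the closed convex hull of the elements $v=e^{ih}$, $h=h^*$ \cite{WY}. For such $v$, the map $U_v$ is a surjective isometry \cite{CR}. If $q$ is a projection and $h=U_qh$, then $U_v$ commutes with $U_q$ \cite[Lemma 2.5.5]{HOS}.
\item\label{J3} $\cA^{**}$ is a $JBW^*$-algebra. Its involution is weak$^*$ continuous, its product is separately weak$^*$ continuous, and each of its weak$^*$ closed $*$-subalgebras has a unit \cite{CR,HOS}.
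\item\label{J4} A bounded net $(z_i)$ in a $JBW^*$-algebra $M$ is Mackey null if and only if $\varphi(z_i^*\circ z_i)\to0$ for every $\varphi\in M_*^+$. See \cite[Section 5.10]{CR}, and \cite[Theorem III.5.7]{Ta} for von Neumann algebras.
\item\label{J5} The predual of a $JBW^*$-triple is isometric to a contractively complemented subspace of the predual of a $JBW^*$-algebra; see \cite[Proposition 5.10.137]{CR} or \cite[Proposition 3.2]{HKPP}.
\end{enumerate}

We call a closed $*$-invariant subspace $J\subseteq\cA$ \emph{hereditary} if $U_x\cA\subseteq J$ for all $x\in J$. By polarization and \ref{J3}, the weak$^*$ closure $J^{\perp\perp}$ of such a subspace is hereditary in $\cA^{**}$. It is a subalgebra, since $x^2=U_x1$, and so it has a unit $q$. Consequently
\begin{equation}\label{eq:her}
J^{\perp\perp}=U_q\cA^{**},\qquad\text{and}\qquad\norm{C_qf}=\norm{f|_J}\quad(f\in\cA^*).
\end{equation}

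\subsection{Complemented subspaces}

We write $X_0\prec X$ if there are contractions $i\colon X_0\to X$ and $P\colon X\to X_0$ with $Pi=I$. Suppose also that $F_0\prec F$, with maps $j$ and $Q$. For $T\colon X_0\to F_0$ put $\hat T=jTP$, so that $T=Q\hat Ti$. Then
\begin{equation}\label{eq:transfer}
\norm{\hat T}=\norm{T},\quad\norm{\hat T}_w=\norm{T}_w,\quad\omega(\hat T)=\omega(T),\quad Q\,\cP(\hat T)\,i\subseteq\cP(T).
\end{equation}

\begin{lemma}\label{lem:compl}
Let $N$ be a von Neumann algebra.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\dim N=\infty$, then $\ell_1\prec N_*$.
\item If $N$ is not finite, then $S_1\prec N_*$.
\item If $N$ is not subhomogeneous, then $(\bigoplus_nS_1^n)_{\ell_1}\prec N_*$.
\item If $N$ is not the direct sum of an abelian algebra and a finite-dimensional algebra, then $\ell_1(S_1^2)\prec N_*$.
\item If $N$ is not atomic, then $L_1[0,1]\prec N_*$.
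\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $p_n\in N$ are orthogonal nonzero projections, and that $p_n$ is a sum of $k_n\le\infty$ equivalent orthogonal projections. Then $p_nNp_n\cong\mathscr{B}(\ell_2^{k_n})\mathbin{\overline\otimes}N_n$ for some von Neumann algebra $N_n$. Choose normal states $\varphi_n$ on $N_n$. The natural embedding of $\prod_n\mathscr{B}(\ell_2^{k_n})$ in $N$ has the normal contractive left inverse $x\mapsto((\mathrm{id}\otimes\varphi_n)(p_nxp_n))_n$. Hence $(\bigoplus_nS_1^{k_n})_{\ell_1}\prec N_*$. This gives (a) and (b).

In (c), $N$ has a properly infinite summand, or a summand of type II$_1$, or summands of type I$_k$ for infinitely many finite $k$. In each case every sequence of positive integers $(k_n)$ can be realized. This proves (c), and also (d) when $N$ is not subhomogeneous. If $N$ is subhomogeneous in (d), it has a summand $\mathbb{M}_k(L_\infty(\mu))$ with $k\ge2$ and $\dim L_\infty(\mu)=\infty$, so we can again take $k_n=2$ for all $n$.

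In (e), $N$ has a nonzero diffuse $\sigma$-finite corner $pNp$. Such an algebra has a faithful normal state with diffuse centralizer; see \cite[Lemma 2.1]{HU} and \cite[Theorem 11.1]{HS}. The centralizer contains a unital copy of $L_\infty[0,1]$. By Takesaki's theorem \cite[Theorem IX.4.2]{Ta}, this copy is the range of a normal conditional expectation on $pNp$. Compose with $x\mapsto pxp$ and pass to preduals.
\end{proof}

\section{The proof of Theorem \ref{th:main}}\label{sec:main}

The proofs in \cite{We,AN} truncate the kernel of the integral part of $T$. We have no kernels at our disposal, and argue by duality instead.

Section \ref{sub:compress} shows that a compression which changes the norm of a functional only a little also changes the functional only a little. In Section \ref{sub:sets} we apply this in an ultrapower, and approximate a bounded set almost optimally by a weakly compact set of controlled radius. Section \ref{sub:ops} passes from sets to operators. There the control of the radius makes the successive corrections summable. The formula for $\norm{T}_w$ is proved in Section \ref{sub:formula}, and optimality in Section \ref{sub:opt}.

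\subsection{Compressions of a functional}\label{sub:compress}

We begin with a two-dimensional estimate.

\begin{lemma}\label{lem:vector}
Let $x\in\mathscr{B}(H)$ be a contraction, $q\in\mathscr{B}(H)$ a projection, and $\xi,\eta\in H$ unit vectors. Then $|\langle(x-qxq)\xi,\eta\rangle|\le\gamma(\tau)$, where $\tau=\norm{q\xi}\norm{q\eta}$.
\end{lemma}

\begin{proof}
Put $a=\norm{q\xi}$, $a'=\norm{(1-q)\xi}$, $b=\norm{q\eta}$ and $b'=\norm{(1-q)\eta}$. Splitting $\xi$ and $\eta$ along $q$, we see that the left-hand side is at most the trace norm of
\[
\begin{pmatrix}0&ab'\\a'b&a'b'\end{pmatrix}.
\]
The squared trace norm of a $2\times2$ matrix is its squared Hilbert--Schmidt norm plus twice the modulus of its determinant. Here it equals $1-\tau^2+2\tau a'b'$. Since $ab+a'b'\le1$, this is at most $1+2\tau-3\tau^2=\gamma(\tau)^2$.
\end{proof}

For density matrices $f$ with $\norm{C_qf}\ge1/3$, the next inequality is contained in the tightened gentle measurement lemma of Regula, Lami and Datta \cite{RLD}. We need it for arbitrary functionals and on the whole range.

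\begin{proposition}\label{prop:corner}
Let $q$ be a projection in a unital $JB^*$-algebra $\cA$, and let $f\in\cA^*$. Then
\[
\norm{f-C_qf}\le\rho(\norm{f},\norm{C_qf}).
\]
\end{proposition}

\begin{proof}
By homogeneity it suffices to prove that $\norm{f-C_qf}\le\gamma(r)$ whenever $\norm{f}\le1$ and $r=\norm{C_qf}$. This is trivial for $r=0$, and the case $r=1$ follows from the others by considering $\lambda f$ with $\lambda\uparrow1$. So let $0<r<1$. Put $c=\gamma'(r)$ and $m=\gamma(r)-cr$. By concavity,
\begin{equation}\label{eq:tangent}
\gamma(\tau)-c\tau\le m\qquad(0\le\tau\le1).
\end{equation}
In particular $m\ge1$.

\emph{Case 1: $c\le0$.} Let $\varepsilon>0$. By \ref{J2}, applied in $U_q\cA$, there is a self-adjoint $k=U_qk$ with $\re f(U_qe^{ik})>r-\varepsilon$. For $v=e^{ik/2}$, the surjective isometry $U_v$ commutes with $U_q$ and maps $q$ to $U_qe^{ik}$. Replacing $f$ by $fU_v$ changes none of the three norms in the statement, so we may assume that $\re f(q)>r-\varepsilon$.

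Let $u=e^{ih}$ with $h=h^*$. By \ref{J1} we may regard $u$ and $q$ as Hilbert space operators. Lemma \ref{lem:vector} and \eqref{eq:tangent} then give $\norm{u-U_qu-cq}\le m$. Hence
\[
\re f(u-U_qu)\le m+c(r-\varepsilon)=\gamma(r)+|c|\varepsilon.
\]
Now use \ref{J2} and let $\varepsilon\to0$.

\emph{Case 2: $c>0$.} Again let $u=e^{ih}$, and regard $u$ and $q$ as Hilbert space operators. Put
\[
d=quq,\qquad z=d\,\kappa(d^*d),\qquad\text{where }\kappa(s)=\min\{1,c/\sqrt{s}\},\quad\kappa(0)=1.
\]
The element $z$ is a norm limit of linear combinations of the Jordan monomials $d(d^*d)^n$, so it belongs to $U_q\cA$. Also $\norm{z}\le c$. We claim that
\begin{equation}\label{eq:claim}
\norm{u-d+z}\le m.
\end{equation}
Granting this, $|f(u-U_qu)|\le m+|f(z)|\le m+cr=\gamma(r)$, and \ref{J2} finishes the proof.

With $p=u^*qu$ we have $u^*(u-d+z)=1-pq+pq\,\kappa(qpq)$. This element lies in the unital $C^*$-algebra generated by the projections $p$ and $q$, and its norm can be computed in the irreducible representations of that algebra. By the two projections theorem \cite{RS}, each of them is a subrepresentation of one in which
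\[
q=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad p=u_t^*qu_t,\qquad u_t=\begin{pmatrix}t&\sqrt{1-t^2}\\\sqrt{1-t^2}&-t\end{pmatrix},\quad0\le t\le1.
\]
It is therefore enough to check \eqref{eq:claim} for this $q$ and $u=u_t$. In that case $d=tq$ and $z=\min\{t,c\}q$. If $t\le c$, then $u-d+z=u$ has norm $1\le m$. If $t>c$, then $u-d+cq$ is a self-adjoint $2\times2$ matrix with negative trace, so its norm is minus its least eigenvalue. For a corresponding unit eigenvector $\xi$ and $\tau=\norm{q\xi}^2$, Lemma \ref{lem:vector} and \eqref{eq:tangent} give
\[
\norm{u-d+cq}=-\langle(u-d)\xi,\xi\rangle-c\tau\le\gamma(\tau)-c\tau\le m.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:extension}
Let $J$ be a hereditary subspace of a unital $JB^*$-algebra $\cA$. Let $f\in\cA^*$ satisfy $\norm{f}\le R$ and $\norm{f|_J}\le r\le R$. Then there is $g\in\cA^*$ with
\[
g|_J=f|_J,\qquad\norm{g}\le r,\qquad\norm{f-g}\le\rho(R,r).
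\]
If $\cA$ is a $C^*$-algebra and $J$ is a two-sided ideal, we can have $\norm{f-g}\le R-r$.
\end{corollary}

\begin{proof}
Put $R'=\norm{f}$ and $r'=\norm{f|_J}$. If $R'\le r$, take $g=f$. Otherwise let $q\in\cA^{**}$ be as in \eqref{eq:her}, and set
\[
g=(1-t)f+tC_qf,\qquad t=\frac{R'-r}{R'-r'}\in(0,1].
\]
Then $g|_J=f|_J$ and $\norm{g}\le(1-t)R'+tr'=r$. Proposition \ref{prop:corner}, applied in $\cA^{**}$, gives
\[
\norm{f-g}^2\le(R'-r)^2\,\frac{R'+3r'}{R'-r'}\le(R'-r)(R'+3r)\le\rho(R,r)^2.
\]
If $J$ is an ideal, then $q$ is central. Hence $\norm{f-C_qf}=R'-r'$ and $\norm{f-g}=R'-r$.
\end{proof}

\subsection{Approximation of bounded sets}\label{sub:sets}

The following proposition is the main step.

\begin{proposition}\label{prop:step}
Let $M$ be a $JBW^*$-algebra and $F=M_*$. Suppose that $A\subseteq RB_F$ and $\omega(A)\le r<R$, and put $t=\rho(R,r)$. For every $\varepsilon>0$ there is $D\in\cD(F)$ such that
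\[
A\subseteq(D\cap tB_F)+(r+\varepsilon)B_F.
\]
If $M$ is a finite von Neumann algebra, the same holds with $t=R-r$.
\end{proposition}

\begin{proof}
Suppose that the inclusion fails for every $D\in\cD(F)$. Its right-hand side is closed and absolutely convex. Hence there are $a_D\in A$ and norm one elements $x_D\in M$ with $\re a_D(x_D)>r+\varepsilon+p_{D\cap tB_F}(x_D)$. By Lemma \ref{lem:Mackey}(b) we can write $x_D=y_D+z_D$ so that
\begin{equation}\label{eq:sep}
r+\varepsilon+t\norm{y_D}+p_D(z_D)<\re a_D(x_D)\le R.
\end{equation}
As $t>0$, the nets $(y_D)$ and $(z_D)$ are bounded. By Lemma \ref{lem:Mackey}(a), $(z_D)$ is Mackey null.

Let $\cU$ be an ultrafilter on $\cD(F)$ containing the order filter. The Banach space ultrapower $\cA=M_{\cU}$ is a unital $JB^*$-algebra. Let $J\subseteq\cA$ consist of the classes of bounded families which are Mackey null along $\cU$. By \ref{J4}, $J$ is a closed $*$-invariant subspace. For self-adjoint $v,w\in M$, \ref{J1} gives
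\[
(U_vw)^2=U_vU_wv^2\le\norm{v}^2\norm{w}^2v^2.
\]
Together with \ref{J4} and polarization, this shows that $J$ is hereditary. If $M$ is a finite von Neumann algebra, its involution is strongly continuous on bounded sets \cite[Theorem 2.5.6]{Sa}. In that case $J$ consists of the classes of strongly null families. It is then a self-adjoint left ideal, and hence a two-sided ideal.

Define $f\in\cA^*$ by $f(w)=\lim_{\cU}a_D(w_D)$, so that $\norm{f}\le R$. If $A\subseteq D_0+sB_F$ with $D_0\in\cD(F)$, and $w\in J$, then
\[
|f(w)|\le\lim_{\cU}\bigl(p_{D_0}(w_D)+s\norm{w_D}\bigr)=s\norm{w}.
\]
Thus $\norm{f|_J}\le r$. Corollary \ref{cor:extension} provides $g\in\cA^*$ with $g|_J=f|_J$, $\norm{g}\le r$ and $\norm{f-g}\le t$. Let $x,y,z\in\cA$ be the classes of our three nets. Since $z\in J$, \eqref{eq:sep} yields
\[
r+\varepsilon+t\norm{y}\le\re f(x)=\re g(x)+\re(f-g)(y)\le r+t\norm{y},
\]
which is absurd.
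\end{proof}

\subsection{Approximation of operators}\label{sub:ops}

The next lemma is the usual compactness argument for lifting operators on $L_1$. A close variant appears in the work of Johnson, Pisier and Schechtman \cite{JPS}.

\begin{lemma}\label{lem:lift}
Let $E$ be an $AL$-space, $F$ a Banach space and $T\colon E\to F$ an operator. If $TB_E\subseteq D+sB_F$ with $D\in\cD(F)$, there is an operator $W$ with $WB_E\subseteq D$ and $\norm{T-W}\le s$. In particular, $\norm{T}_w=\omega(T)$.
\end{lemma}

\begin{proof}
Write $E=L_1(\mu)$. Let $\pi$ be a finite family of disjoint sets of finite positive measure, and let $E_\pi$ be the span of their indicators. For $B\in\pi$ choose $d_B\in D$ with $\norm{T(1_B/\mu(B))-d_B}\le s$, and put
\[
W_\pi f=\sum_{B\in\pi}\Bigl(\int_Bf\,d\mu\Bigr)d_B\qquad(f\in E).
\]
Then $W_\pi B_E\subseteq D$, and $\norm{Tf-W_\pi f}\le s\norm{f}$ for $f\in E_\pi$. Direct the families $\pi$ by inclusion of the spaces $E_\pi$. Let $Wf$ be the weak limit of $W_\pi f$ along a fixed ultrafilter containing the order filter. The union of the $E_\pi$ is dense in $E$, so $W$ has the required properties.
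\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, except \textup{(i)} and \textup{(iii)}]
Lemma \ref{lem:lift} and \eqref{eq:HKPP} give $\norm{T}_w=\omega(T)=\norm{T^{co}}$. Call this number $r$. By \ref{J5} and \eqref{eq:transfer}, we may assume that $F$ is the predual of a $JBW^*$-algebra. If $\norm{T}=r$, then $0\in\cP(T)$ and we are done. So let $R_0=\norm{T}>r$.

Given $\varepsilon>0$, choose numbers $R_n>r$, $n\ge1$, with $\sum_{n\ge1}\rho(R_n,r)<\varepsilon$. In particular $R_n\to r$. We construct weakly compact operators $W_n$ such that
\[
\norm{W_n}\le\rho(R_{n-1},r),\qquad\norm{T-W_1-\dots-W_n}\le R_n.
\]
Once $W_1,\dots,W_{n-1}$ are chosen, the operator $S=T-W_1-\dots-W_{n-1}$ satisfies $\norm{S}\le R_{n-1}$ and $\omega(S)=r$. Proposition \ref{prop:step}, applied to $SB_E$, and Lemma \ref{lem:lift} then produce $W_n$.

The series $W=\sum_nW_n$ converges in norm. Thus $W$ is weakly compact, $\norm{T-W}\le r$, and $\norm{W}\le\rho(\norm{T},r)+\varepsilon$. This proves that $\cP(T)\neq\emptyset$ and that \eqref{eq:main} holds.

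For a finite von Neumann algebra, the same argument works with $R-r$ in place of $\rho(R,r)$. Since $\norm{W}\ge\norm{T}-\norm{T}_w$ for every $W\in\cP(T)$, part (ii) follows.
\end{proof}

Successive corrections of this kind are a classical route to proximinality and to continuity of the metric projection; see Lau \cite{La}.

\begin{proof}[Proof of Corollary \ref{cor:selection}]
The sets $\cP(T)$ are nonempty, closed and convex. Let $S,T\in\mathscr{B}(E,F)$, $\delta=\norm{S-T}$ and $V\in\cP(S)$. Then $\norm{T-V}\le\norm{T}_w+2\delta$, so \eqref{eq:main}, applied to $T-V$, gives
\[
\operatorname{dist}(V,\cP(T))\le2\sqrt{\delta(\delta+2\norm{T}_w)}.
\]
Hence $\cP$ is continuous for the Hausdorff metric, and Michael's theorem \cite{Mi} provides a continuous selection.

For the second assertion, let $T\colon\ell_1(A)\to F$ send $e_a$ to $a$. Then $\norm{T}_w=\omega(T)=\omega(A)$, and we take $D=\overline{WB_{\ell_1(A)}}$ with $W\in\cP(T)$.
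\end{proof}

\subsection{The formula for the weak essential norm}\label{sub:formula}

In this subsection $M$ is a von Neumann algebra. The auxiliary space $Z$ below will be needed in Section \ref{sec:domains}.

\begin{lemma}\label{lem:alpha}
Let $Z$ be a finite-dimensional normed space, and let $A$ be a bounded subset of $G=\mathscr{B}(Z,M_*)$. For all $\varphi\in M_*^+$ and $\delta>0$,
\[
\omega(A)\le\sup\{\norm{C_qa}:a\in A,\ q\in M\text{ a projection},\ \varphi(q)<\delta\}.
\]
\end{lemma}

\begin{proof}
Let $A\subseteq RB_G$ and $0<s<\omega(A)$. For each $D\in\cD(G)$, separation gives $a_D\in A$ and a norm one $u_D\in G^*$ with $\re u_D(a_D)>s+p_D(u_D)$. By Lemma \ref{lem:Mackey}(a), $(u_D)$ is Mackey null.

Fix a basis $e_1,\dots,e_d$ of $Z$ consisting of unit vectors, and write $u_D(a)=\sum_j(ae_j)(x_{j,D})$ with $x_{j,D}\in M$. The element $x_{j,D}$ is the image of $u_D$ under the adjoint of the operator $\psi\mapsto e_j^*\otimes\psi$. Hence each net $(x_{j,D})_D$ is bounded and Mackey null.

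Let $\eta>0$, and let $q_D$ be the spectral projection of
\[
b_D=\sum_j\bigl(x_{j,D}^*x_{j,D}+x_{j,D}x_{j,D}^*\bigr)
\]
for the interval $(\eta^2,\infty)$. By \ref{J4}, $\varphi(q_D)\le\eta^{-2}\varphi(b_D)<\delta$ for large $D$. Both $x_{j,D}(1-q_D)$ and $(1-q_D)x_{j,D}$ have norm at most $\eta$, so $\norm{x_{j,D}-q_Dx_{j,D}q_D}\le2\eta$. Therefore
\[
s<|u_D(a_D)|\le|u_D(C_{q_D}a_D)|+2d\eta R\le\norm{C_{q_D}a_D}+2d\eta R.
\]
Let $\eta\to0$ and $s\uparrow\omega(A)$.
\end{proof}

\begin{proposition}\label{prop:alpha}
For every Banach space $X$ and every operator $T\colon X\to M_*$ we have $\alpha(T)=\omega(T)$. In particular, Theorem \ref{th:main}\textup{(i)} holds.
\end{proposition}

\begin{proof}
Lemma \ref{lem:alpha} with $Z=\mathbb{C}$ gives $\omega(T)\le\alpha(T)$. Conversely, let $TB_X\subseteq D+sB_{M_*}$ with $D\in\cD(M_*)$. Given $\varepsilon>0$, take $\varphi$ and $\delta$ from Theorem \ref{th:Ak}. A contraction $x=qxq$ satisfies $x^*x+xx^*\le2q$. Hence $\norm{C_qT}\le s+\varepsilon$ whenever $\varphi(q)<\delta/2$.
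\end{proof}

\begin{rem}\label{rem:comm}
Let $M_*=L_1(Y,\nu)$. Taking $\varphi=1_\Theta$ shows that $\alpha(T)$ is at most the right-hand side of \eqref{eq:AN}. Conversely, given $\varphi$ and $\delta$, choose $\Theta$ of finite measure with $\int_{Y\setminus\Theta}\varphi\,d\nu<\delta$. Then $\int_{(Y\setminus\Theta)\cup B}\varphi\,d\nu<\delta$ once $\nu(B)$ is small, which gives the reverse inequality.

Real $AL$-spaces are also covered. Lemma \ref{lem:lift} holds over the reals. Proposition \ref{prop:step} passes from complex to real $L_1(\nu)$ by taking real parts, and $\omega(A)$ is the same in both spaces for a set $A$ of real functions.
\end{rem}

\subsection{Optimality}\label{sub:opt}

We now show that \eqref{eq:main} cannot be improved, and that the range cannot be an arbitrary $L$-embedded space.

\begin{proof}[Proof of Theorem \ref{th:main}\textup{(iii)}]
By Lemma \ref{lem:compl}(a),(b) and \eqref{eq:transfer}, it suffices to treat $E=\ell_1$ and $M_*=S_1$. Let $(\zeta_n)_{n\ge0}$ be an orthonormal basis of $\ell_2$, put $q_n=\zeta_n\zeta_n^*$, and define
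\[
Te_n=\xi_n\xi_n^*,\qquad\xi_n=\sqrt{R-r}\,\zeta_0+\sqrt{r}\,\zeta_n\qquad(n\ge1).
\]
Then $\norm{T}=R$. The operator $e_n\mapsto\xi_n\xi_n^*-rq_n$ takes values in the reflexive space $q_0S_1+S_1q_0$, so $\norm{T}_w\le r$.

Let $W$ be weakly compact and $\psi_n=(T-W)e_n$. By Theorem \ref{th:Ak}, $(We_n)(q_n)\to0$, that is, $\psi_n(q_n)\to r$. Thus $\norm{T}_w=r$. If $W\in\cP(T)$, then $\norm{\psi_n}\le r$, and Proposition \ref{prop:corner} with $q=q_n$ gives $\norm{\psi_n-rq_n}\to0$. Consequently
\[
\norm{W}\ge\lim_n\norm{\xi_n\xi_n^*-rq_n}_{S_1}=\sqrt{(R-r)^2+4r(R-r)}=\rho(R,r).\qedhere
\]
\end{proof}

The next example is an $\ell_1$-sum of renormings of $\ell_1$, a device already used in \cite{AT}.

\begin{example}\label{ex:Lemb}
There are an $L$-embedded subspace $F$ of $L_1[0,1]$ and an operator $\ell_1\to F$ with no best approximant.

Let $r_0=1$ and let $r_1,r_2,\dots$ be the Rademacher functions. Put $Sa=\sum_{j\ge0}a_jr_j$ for $a\in\ell_1$, and let $F_n$ be $\ell_1$ with the norm
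\[
\norm{a}_{(n)}=\norm{Sa}_{L_1}+\tfrac1n\norm{a}_{\ell_1}.
\]
The operator $S^*$ takes values in $c_0$, so $S^{**}$ vanishes on $c_0^\perp$. Hence, for $a\in\ell_1$ and $\sigma\in c_0^\perp$, the norm of $a+\sigma$ in $F_n^{**}$ is $\norm{a}_{(n)}+\frac1n\norm{\sigma}$. Thus $F_n$ is $L$-embedded, and so is $F=(\bigoplus_nF_n)_{\ell_1}$ \cite[Proposition IV.1.5]{HWW}. The space $F$ embeds isometrically in $L_1[0,1]$. It has the Schur property, being an $\ell_1$-sum of Schur spaces. Let $P_n\colon F\to F_n$ be the coordinate projections.

Put $c_n=n/(n+1)$, and define $T\colon\ell_1(\mathbb{N}^2)\to F$ by $Te_{n,j}=c_n(e_0+e_j)\in F_n$ for $n,j\ge1$. We have $\norm{c_ne_j}_{(n)}=1$ for all $j\ge0$, and $\norm{Te_{n,j}}=(n+2)/(n+1)$. Deleting the term $c_ne_0$ for finitely many $n$ is a finite rank perturbation, so $\norm{T}_w\le1$.

Suppose that $W$ is weakly compact, hence compact, and that $\norm{T-W}\le1$. Fix $n$. Along a subsequence of indices $j$, the vectors $c_ne_0-P_nWe_{n,j}$ converge to some $v\in F_n$. Integrating against $r_j$ shows that $\liminf_j\norm{Sv+c_nr_j}_{L_1}\ge c_n$. Therefore
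\[
1\ge\liminf_j\norm{v+c_ne_j}_{(n)}\ge c_n+\tfrac1n(\norm{v}_{\ell_1}+c_n)=1+\tfrac1n\norm{v}_{\ell_1}.
\]
So $v=0$, and $\norm{P_nW}\ge\norm{c_ne_0}_{(n)}=1$ for every $n$. This contradicts the compactness of $W$.
\end{example}

\section{Operators between noncommutative $L_1$-spaces}\label{sec:domains}

The necessity in each of Theorems \ref{th:prox} and \ref{th:formula} rests on a single construction, which Lemma \ref{lem:compl} transports to all the remaining pairs of algebras.

\subsection{Existence of best approximants}

The obstruction is already present in $2\times2$ matrices.

\begin{proposition}\label{prop:noprox}
There is an operator $T\colon\ell_1(S_1^2)\to\ell_1$ with no best approximant.
\end{proposition}

\begin{proof}
For $b\in\mathbb{M}_2$ with nonnegative entries, define $V_b\colon S_1^2\to\ell_1^4$ by $V_ba=(b_{ij}a_{ij})_{i,j}$. Since $\norm{V_b(\xi\eta^*)}=\sum b_{ij}|\xi_i||\eta_j|$, the norm of $V_b$ is the operator norm of $b$. Put $t_n=1/(n+1)$ and
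\[
b_n=\begin{pmatrix}1-t_n^2&t_n\\t_n&0\end{pmatrix},\qquad b_n'=\begin{pmatrix}1-t_n^2&t_n\\t_n&1\end{pmatrix}.
\]
Clearly $\norm{b_n'}\le1+t_n$. The eigenvalues of $b_n$ are $1$ and $-t_n^2$, and $(1,t_n)$ is an eigenvector for $1$. Hence $\norm{V_{b_n}}=1$, and this norm is attained at the four matrices $\xi\eta^*$ with $\xi,\eta\in\{(1,\pm t_n)/\sqrt{1+t_n^2}\}$. These four matrices span $S_1^2$.

We use $X=(\bigoplus_{n,m}S_1^2)_{\ell_1}$ as the domain, and $F=\ell_1\oplus_1(\bigoplus_{n,m}\ell_1^4)_{\ell_1}$, which is isometric to $\ell_1$, as the range. Let $e_n$ and $e_n^*$ be the unit vectors and coordinate functionals of the first summand of $F$. Let $i_{n,m}\colon S_1^2\to X$ be the inclusions and $P_{n,m}\colon F\to\ell_1^4$ the block projections. Define $T$ by
\[
Ti_{n,m}a=a_{22}e_n+V_{b_n}a,
\]
where the last term is placed in the block $(n,m)$. Then $\norm{Ti_{n,m}}=\norm{b_n'}\le1+t_n$. Deleting the coordinates $e_1,\dots,e_k$ is a finite rank perturbation and leaves an operator of norm at most $1+t_k$. Hence $\norm{T}_w\le1$.

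Suppose that $W$ is weakly compact and $\norm{T-W}\le1$. By the Schur property, $W$ is compact. Fix $n$, and let $a$ be one of the four matrices at which $V_{b_n}$ attains its norm. Then
\[
1\ge\norm{(T-W)i_{n,m}a}\ge|a_{22}-e_n^*Wi_{n,m}a|+1-\norm{P_{n,m}W}.
\]
By compactness, $\norm{P_{n,m}W}\to0$ as $m\to\infty$, so $e_n^*Wi_{n,m}a\to a_{22}$. By linearity this holds for all $a\in S_1^2$. It follows that $\norm{e_n^*W}\ge1$ for every $n$, which contradicts the compactness of $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:prox}]
If $M$ is finite-dimensional, every operator into $M_*$ is weakly compact. Suppose that $N_*=E\oplus_1Z$, where $E$ is an $AL$-space and $\dim Z<\infty$. By Theorem \ref{th:main}, $T|_E$ has a best approximant. Extend it to $N_*$ by letting it agree with $T$ on $Z$. The extension is weakly compact, and its distance from $T$ is $\norm{T|_E}_w\le\norm{T}_w$.

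In all other cases, Lemma \ref{lem:compl} gives $\ell_1(S_1^2)\prec N_*$ and $\ell_1\prec M_*$. Proposition \ref{prop:noprox} and \eqref{eq:transfer} then give an operator with no best approximant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dual}]
The first part follows by the duality argument of \cite{AN}. Given $T\colon A\to C(L)$, Theorem \ref{th:main} provides $H\in\cP(T^*)$. There is a contractive projection $P\colon C(L)^{**}\to C(L)$. The operator $W=PH^*|_A$ is weakly compact, and $\norm{T-W}\le\norm{T^*}_w\le\norm{T}_w$.

For the second part, $T\mapsto T^*|_{N_*}$ is an isometry of $\mathscr{B}(A,N)$ onto $\mathscr{B}(N_*,A^*)$, with inverse $S\mapsto S^*|_A$. By Gantmacher's theorem it preserves weak compactness in both directions. Apply Theorem \ref{th:prox} with $M=A^{**}$.
\end{proof}

\subsection{Validity of the formula}

We use the standard upper restricted isometry estimate for random sign matrices (compare \cite{BDDW}), and include its short proof.

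\begin{lemma}\label{lem:random}
For each $k\in\mathbb{N}$ there is $\delta>0$ with the following property. For every $n$ there are unit vectors $v_1,\dots,v_{kn}\in\mathbb{C}^n$ such that
\[
\Bigl\lVert\sum_i\beta_iv_iv_i^*\Bigr\rVert\le64\quad\text{whenever }0\le\beta_i\le1\text{ and }\sum_i\beta_i\le\delta kn/2.
\]
\end{lemma}

\begin{proof}
Choose $\delta\in(0,1)$ with $\delta k\log(e/\delta)\le1$. There are at most $(e/\delta)^{\delta kn}\le e^n$ sets $S\subseteq\{1,\dots,kn\}$ with $|S|\le\delta kn$, and each has at most $n$ elements.

Let $V$ be an $n\times kn$ matrix with independent symmetric entries $\pm n^{-1/2}$. Let $v_i$ be its columns, and $V_S$ the submatrix formed by the columns in $S$. For real unit vectors $x$ and $y$, Hoeffding's inequality gives $\mathbb{P}(\langle V_Sx,y\rangle>4)\le e^{-8n}$. The two unit spheres have $1/4$-nets with at most $9^n$ points each, and $\norm{V_S}$ is at most twice the maximum of $\langle V_Sx,y\rangle$ over these nets. Since $e^n81^ne^{-8n}<1$, some choice of signs gives
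\[
\Bigl\lVert\sum_{i\in S}v_iv_i^*\Bigr\rVert=\norm{V_S}^2\le64\qquad(|S|\le\delta kn).
\]
This bound is trivial for singletons, so it holds for $|S|\le m:=\max\{1,\lfloor\delta kn\rfloor\}$. As $m\ge\delta kn/2$, every admissible $(\beta_i)$ is a convex combination of indicators of sets with at most $m$ elements.
\end{proof}

\begin{proposition}\label{prop:noformula}
For every $k\in\mathbb{N}$ there is an operator $T\colon(\bigoplus_nS_1^n)_{\ell_1}\to L_1[0,1]$ with $\omega(T)\le64$ and $\norm{T}_w\ge\sqrt{k}$.
\end{proposition}

\begin{proof}
Take $\delta$ and, for each $n$, vectors $v_{n,1},\dots,v_{n,kn}$ from Lemma \ref{lem:random}. Divide $[0,1]$ into $kn$ intervals $I_{n,i}$ of equal length. Let $T$ act on the $n$th summand by
\[
T_na=kn\sum_i\langle av_{n,i},v_{n,i}\rangle1_{I_{n,i}}.
\]
Let $B\subseteq[0,1]$ have measure $|B|\le\delta/2$, and put $\beta_i=kn|B\cap I_{n,i}|$. For unit vectors $\xi,\eta\in\mathbb{C}^n$, the Cauchy--Schwarz inequality gives
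\[
\norm{\chi_BT_n(\xi\eta^*)}=\sum_i\beta_i|\langle\xi,v_{n,i}\rangle||\langle\eta,v_{n,i}\rangle|\le\Bigl\lVert\sum_i\beta_iv_{n,i}v_{n,i}^*\Bigr\rVert\le64.
\]
Thus $\norm{\chi_BT_n}\le64$ for all $n$. Covering $[0,1]$ by finitely many such sets $B$ shows that $T$ is bounded. By Proposition \ref{prop:alpha}, $\omega(T)=\alpha(T)\le64$.

Let $W$ be weakly compact, with restrictions $W_n$ to the summands. Put
\[
A_{n,i}=(T_n-W_n)^*1_{I_{n,i}}=v_{n,i}v_{n,i}^*-W_n^*1_{I_{n,i}}\in\mathbb{M}_n.
\]
By uniform integrability, $\varepsilon_n=\max_i\norm{\chi_{I_{n,i}}W}$ tends to $0$. Also $\norm{A_{n,i}}\ge1-\varepsilon_n$. The Hilbert--Schmidt norm on $\mathbb{M}_n$ satisfies $\norm{A}\le\norm{A}_2\le\sqrt{n}\norm{A}$. Averaging over all signs $\theta_i=\pm1$, we get for large $n$
\[
\norm{T-W}^2\ge\mathbb{E}\Bigl\lVert\sum_i\theta_iA_{n,i}\Bigr\rVert^2\ge\frac1n\sum_{i=1}^{kn}\norm{A_{n,i}}_2^2\ge k(1-\varepsilon_n)^2.
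\]
Letting $n\to\infty$ gives $\norm{T-W}\ge\sqrt{k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:formula}]
The implication (a)$\Rightarrow$(b) is trivial. If (c) fails, then so does (b), by Proposition \ref{prop:noformula}, Lemma \ref{lem:compl}(c),(e) and \eqref{eq:transfer}. Assume (c). By Proposition \ref{prop:alpha} and \eqref{eq:HKPP}, we need only show that $\norm{T}_w\le\alpha(T)$.

Suppose first that $M=\prod_i\mathscr{B}(H_i)$. We use finite sets of rows and columns, as in \cite{ST,HK}. Let $p\in M$ be a projection of finite rank and $q=1-p$. On $M_*=(\bigoplus_iS_1(H_i))_{\ell_1}$ we have $(I-C_q)\psi=p\psi+q\psi p$. The spaces $pM_*$ and $M_*p$ are isomorphic to Hilbert spaces, so $I-C_q$ is weakly compact. Hence $\norm{T}_w\le\norm{C_qT}$. Given $\varphi$ and $\delta$, we can choose $p$ with $\varphi(q)<\delta$, and so $\norm{T}_w\le\alpha(T)$.

Suppose next that $N$ is subhomogeneous. Then $N_*$ is a finite $\ell_1$-sum of projective tensor products $E\mathbin{\widehat\otimes}Z$, where $E$ is an $AL$-space and $Z=S_1^k$ with $k<\infty$. The weak essential norm of $T$ is the maximum of those of its restrictions to the summands, so we may assume that $N_*=E\mathbin{\widehat\otimes}Z$.

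The formula $(\widetilde Tf)z=T(f\otimes z)$ defines an isometry $T\mapsto\widetilde T$ of $\mathscr{B}(N_*,M_*)$ onto $\mathscr{B}(E,\mathscr{B}(Z,M_*))$. Since $\dim Z<\infty$, it preserves weak compactness in both directions. Moreover, $\sup_{f\in B_E}\norm{C_q(\widetilde Tf)}=\norm{C_qT}$. Lemmas \ref{lem:lift} and \ref{lem:alpha} now give
\[
\norm{T}_w=\norm{\widetilde T}_w=\omega(\widetilde TB_E)\le\alpha(T).\qedhere
\]
\end{proof}

\section{The Weak Calkin Algebra in noncommutative $L_1$-spaces}\label{sec:Calkin}

As in \cite{AN}, minimality is derived from a quantitative factorization of the identity of $\ell_1$. Here the factorization follows from Proposition \ref{prop:alpha} by a gliding hump argument.

\begin{lemma}\label{lem:factor}
Let $M$ be a von Neumann algebra, $T\colon X\to M_*$ an operator, and $0<t<\omega(T)$. There are $V\colon\ell_1\to X$ and $U\colon M_*\to\ell_1$ with $UTV=I_{\ell_1}$ and $\norm{U}\norm{V}\le1/t$.
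\end{lemma}

\begin{proof}
Fix $s$ with $t<s<\omega(T)=\alpha(T)$. We construct vectors $x_n\in B_X$ and, for each $n$, elements $z_1^n,\dots,z_n^n\in M$ such that
\[
\re(Tx_i)(z_i^n)>s\quad(i\le n),\qquad\Bigl\lVert\sum_{i\le n}\lambda_iz_i^n\Bigr\rVert\le\max_i|\lambda_i|\quad(\lambda_i\in\mathbb{C}).
\]
Suppose that this has been done for some $n\ge0$. Each $Tx_i$ is a linear combination of positive normal functionals; let $\varphi$ be the sum of all the functionals involved. By the Cauchy--Schwarz inequality, the strict inequalities persist for $z_i^{n+1}=(1-q)z_i^n(1-q)$, $i\le n$, provided that $q$ is a projection with $\varphi(q)$ small enough. Since $\alpha(T)>s$, there is such a $q$ with $\norm{C_qT}>s$. Choose $x_{n+1}\in B_X$ and a contraction $z_{n+1}^{n+1}\in qMq$ with $\re(Tx_{n+1})(z_{n+1}^{n+1})>s$. The norm condition persists because $q$ and $1-q$ are orthogonal.

Let $z_i$ be the weak$^*$ limit of $(z_i^n)_n$ along a fixed free ultrafilter. Then $\re(Tx_i)(z_i)\ge s$, and $\sum_i|\psi(z_i)|\le\norm{\psi}$ for all $\psi\in M_*$. By Rosenthal's lemma \cite{Ro}, after passing to a subsequence we may assume that $\sum_{j\ne i}|(Tx_i)(z_j)|\le s-t$ for every $i$.

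Define contractions by $Ve_i=x_i$ and $U_0\psi=(\psi(z_i))_i$. The operator $U_0TV$ on $\ell_1$ is within $s-t$ of a diagonal operator whose entries have modulus at least $s$. It is therefore invertible, with inverse of norm at most $1/t$. Take $U=(U_0TV)^{-1}U_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Calkin}]
Let $\vertiii{\cdot}\le\norm{\cdot}_w$ be an algebra norm on $\mathscr{B}(M_*)/\mathscr{W}(M_*)$. Let $T\in\mathscr{B}(M_*)$ and $0<t<\omega(T)$, and take $U$ and $V$ from Lemma \ref{lem:factor}. The operator $VUT$ is idempotent. It is not weakly compact, since it fixes the copy $V\ell_1$ of $\ell_1$. Hence
\[
1\le\vertiii{VUT}\le\norm{VU}\,\vertiii{T}\le\vertiii{T}/t.
\]
This shows that $\omega(T)\le\vertiii{T}\le\norm{T}_w$ for all $T$. If $M$ is atomic or subhomogeneous, Theorem \ref{th:formula} with $N=M$ forces equality.

Otherwise, the same theorem and \eqref{eq:HKPP} show that $T\mapsto\norm{T^{co}}$ is not equivalent to $\norm{\cdot}_w$. It is an algebra norm on the quotient because $T\mapsto T^{co}$ is a homomorphism with kernel $\mathscr{W}(M_*)$.
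\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} A. Acuaviva and A. B. Nasseri, \emph{Quantifying (non-)weak compactness of operators on $AL$- and $C(K)$-spaces}, Proc. Edinb. Math. Soc. \textbf{69} (2026), 1088--1143; arXiv:2508.21543.

\bibitem{Ak} C. A. Akemann, \emph{The dual space of an operator algebra}, Trans. Amer. Math. Soc. \textbf{126} (1967), 286--302.

\bibitem{AT} K. Astala and H.-O. Tylli, \emph{Seminorms related to weak compactness and to Tauberian operators}, Math. Proc. Cambridge Philos. Soc. \textbf{107} (1990), 367--375.

\bibitem{BDDW} R. Baraniuk, M. Davenport, R. DeVore and M. Wakin, \emph{A simple proof of the restricted isometry property for random matrices}, Constr. Approx. \textbf{28} (2008), 253--263.

\bibitem{CR} M. Cabrera Garc\'ia and \'A. Rodr\'iguez Palacios, \emph{Non-associative normed algebras}, Vols.~1 and 2, Cambridge University Press, 2014 and 2018.

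\bibitem{CCN} N. Caro-Montoya, L. M. Casta\~no-Mar\'in and D. N\'u\~nez-Alarc\'on, \emph{Duality of the weak essential norm on spaces of continuous functions}, arXiv:2612.00483.

\bibitem{HS} U. Haagerup and E. St{\o}rmer, \emph{Equivalence of normal states on von Neumann algebras and the flow of weights}, Adv. Math. \textbf{83} (1990), 180--262.

\bibitem{HK} J. Hamhalter and O. F. K. Kalenda, \emph{Measures of weak non-compactness in spaces of nuclear operators}, Math. Z. \textbf{292} (2019), 453--471.

\bibitem{HKPP} J. Hamhalter, O. F. K. Kalenda, A. M. Peralta and H. Pfitzner, \emph{Measures of weak non-compactness in preduals of von Neumann algebras and $JBW^*$-triples}, J. Funct. Anal. \textbf{278} (2020), 108300; arXiv:1901.08056.

\bibitem{HOS} H. Hanche-Olsen and E. St{\o}rmer, \emph{Jordan operator algebras}, Pitman, 1984.

\bibitem{HWW} P. Harmand, D. Werner and W. Werner, \emph{$M$-ideals in Banach spaces and Banach algebras}, Lecture Notes in Math. 1547, Springer, 1993.

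\bibitem{HU} C. Houdayer and Y. Ueda, \emph{Asymptotic structure of free product von Neumann algebras}, Math. Proc. Cambridge Philos. Soc. \textbf{161} (2016), 489--516.

\bibitem{JPS} W. B. Johnson, G. Pisier and G. Schechtman, \emph{Ideals in $L(L_1)$}, Math. Ann. \textbf{376} (2020), 693--705.

\bibitem{KKS} M. Ka\v{c}ena, O. F. K. Kalenda and J. Spurn\'y, \emph{Quantitative Dunford--Pettis property}, Adv. Math. \textbf{234} (2013), 488--527.

\bibitem{La} K.-S. Lau, \emph{On a sufficient condition for proximity}, Trans. Amer. Math. Soc. \textbf{251} (1979), 343--356.

\bibitem{Mi} E. Michael, \emph{Continuous selections. I}, Ann. of Math. (2) \textbf{63} (1956), 361--382.

\bibitem{Na} A. B. Nasseri, \emph{The Rademacher quotient of $L^1$ embeds into $L^1$ and its weak Calkin algebra is uniformly incompressible}, arXiv:2609.26984.

\bibitem{RS} I. Raeburn and A. M. Sinclair, \emph{The $C^*$-algebra generated by two projections}, Math. Scand. \textbf{65} (1989), 278--290.

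\bibitem{RLD} B. Regula, L. Lami and N. Datta, \emph{Tight relations and equivalences between smooth relative entropies}, arXiv:2501.12447.

\bibitem{Ro} H. P. Rosenthal, \emph{On relatively disjoint families of measures, with some applications to Banach space theory}, Studia Math. \textbf{37} (1970), 13--36.

\bibitem{Sa} S. Sakai, \emph{$C^*$-algebras and $W^*$-algebras}, Springer, 1971.

\bibitem{ST} E. Saksman and H.-O. Tylli, \emph{New examples of weakly compact approximation in Banach spaces}, Ann. Acad. Sci. Fenn. Math. \textbf{33} (2008), 429--438.

\bibitem{Ta} M. Takesaki, \emph{Theory of operator algebras}, Vols.~I and II, Springer, 1979 and 2003.

\bibitem{We} L. Weis, \emph{Approximation by weakly compact operators in $L_1$}, Math. Nachr. \textbf{119} (1984), 321--326.

\bibitem{Wr} J. D. M. Wright, \emph{Jordan $C^*$-algebras}, Michigan Math. J. \textbf{24} (1977), 291--302.

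\bibitem{WY} J. D. M. Wright and M. A. Youngson, \emph{A Russo Dye theorem for Jordan $C^*$-algebras}, in: Functional analysis: surveys and recent results, North-Holland, 1977, 279--282.

\bibitem{Yo} D. Yost, \emph{Best approximation and intersections of balls in Banach spaces}, Bull. Austral. Math. Soc. \textbf{20} (1979), 285--300.

\end{thebibliography}

\end{document}
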